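\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{tcolorbox}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\problemDef}[3]{%
  \begin{tcolorbox}[arc=0.1mm,title={\textsc{#1}},colback=white]
  \textbf{Instance:} #2\par
  \textbf{Question:} #3
  \end{tcolorbox}}

\newcommand{\Ordo}{\mathcal{O}}
\newcommand{\allen}{\textsc{Allen}}
\newcommand{\cdc}{\textsc{CDPA}}

\title[A Simpler Algorithm for Allen's Interval Algebra]{A Simpler Algorithm for Allen's Interval Algebra by Dynamic Programming with Reordered Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\emph{Allen's interval algebra} is a standard formalism for reasoning about time without numerical information. Eriksson and Lagerkvist proved that instances with $n$ intervals can be solved in $\Ordo^*((\frac{cn}{\log n})^{n})$ time, and gave a second algorithm that solves the \emph{cardinal direction point algebra} in $\Ordo^*((\frac{cn}{\log n})^{2n/3})$ time. We obtain both theorems from one short and self-contained argument. We cut the line into a few pieces, guess which piece holds each endpoint, and process the pieces in a greedy order instead of from left to right. At any moment at most about half of the intervals then have to be remembered. The resulting algorithm is also asymptotically faster: it solves both problems in $\Ordo^*((cn\log^3 n)^{n/2})$ time.
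\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \emph{Allen's interval algebra}~\cite{allen} ({\allen}) we are told, for some pairs of unknown time intervals, which relative positions are permitted, and we must decide whether all the intervals can be laid out on a line. The formalism is used in planning, language processing and molecular biology. The \emph{cardinal direction point algebra}~\cite{frank} ({\cdc}) poses the same question for points in the plane and compass directions. See Dylla et al.~\cite{dylla} for a survey of both.

Both problems are NP-hard, so one asks how far exhaustive search can be improved. For $n$ intervals, trying all orderings of the endpoints takes $\Ordo^*((2n)^{2n})$ time~\cite{jl17}.\footnote{Factors polynomial in the size of the instance are hidden by $\Ordo^*(\cdot)$.} Eriksson and Lagerkvist lowered this to $\Ordo^*((1.0615n)^n)$~\cite{el21} and then to $\Ordo^*((\frac{cn}{\log n})^n)$~\cite{el23}. The second result is the theorem that we reprove. Its proof uses ordered partitions whose parts carry Boolean flags and are merged as the algorithm runs, and it reconstructs a model from a sequence of such partitions. The bound $\Ordo^*((\frac{cn}{\log n})^{2n/3})$ for {\cdc} in the same paper needs another algorithm and a lemma on planar point sets. Lagerkvist, Groven and Eriksson~\cite{lge26} recently gave a single-exponential algorithm for a fragment of {\allen}, but we know of no later proof or improvement of the bound for the full algebra.

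In this paper we give a simpler proof, based on the following idea. A sweep from left to right is expensive because it may have placed one endpoint of every interval, and must then remember all $n$ of them. If we first guess roughly where each endpoint lies, however, we can visit the pieces of the line in any order, and a greedy order keeps this number down to about $n/2$. Our table entries are plain assignments of integers to endpoints, so there is nothing to merge or to reconstruct. After fixing notation (Section~\ref{sec:prelim}) we show that this solves {\allen} in $\Ordo^*((cn\log^3 n)^{n/2})$ time (Section~\ref{sec:allen}), which is well within the bound of~\cite{el23}. The same algorithm solves {\cdc} without modification (Section~\ref{sec:cdc}).

The ingredients are familiar from other problems. Guessing coarse positions and then running dynamic programming is the bucketing technique that Cygan, Kowalik and Soca{\l}a~\cite{cks} used for improving TSP tours, and Berendsohn, Kozma and Marx~\cite{bkm} for permutation patterns. The bandwidth algorithm of Cygan and Pilipczuk~\cite{cp} also guesses segments and then fills positions out of order. Our greedy rule is the maximum adjacency ordering of Nagamochi and Ibaraki~\cite{ni}, and keeping one partial solution per boundary assignment is the usual dynamic programming over a path decomposition. Forgetting an interval once both endpoints are placed goes back to~\cite{el21}. Our contribution is to combine these ideas for {\allen}. No result from these papers is used in the proofs.

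\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, and $\log$ has base $2$. Both of our problems are cases of the following constraint satisfaction problem.

\begin{definition}\label{def:twopoint}
A \emph{two-point instance} $(V,C)$ has a set $V$ of $n$ variables, each consisting of two \emph{points} that are called \emph{partners}. The set of all $2n$ points is denoted by $P$. Each constraint in $C$ concerns two variables $X$ and $Y$, possibly equal, and is a Boolean combination of comparisons $p<q$, $p=q$, $p>q$ in which $p$ is a point of $X$ and $q$ is a point of $Y$. A \emph{model} is a function $f\colon P\to\mathbb{Q}$ satisfying all constraints, and the instance is \emph{satisfiable} if it has one.
\end{definition}

\subsection{Allen's Interval Algebra}

An interval $X$ has a start-point $x^-$ and an end-point $x^+$. Two intervals stand in exactly one of the 13 basic relations of Table~\ref{tab:allen}.

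\begin{table}[ht]
\centering
\begin{tabular}{l|l}
\textbf{Relation} & \textbf{Comparisons}\\ \hline
$X$ precedes $Y$ & $x^+<y^-$\\
$X$ meets $Y$ & $x^+=y^-$\\
$X$ overlaps $Y$ & $x^-<y^-$, \ $x^+>y^-$, \ $x^+<y^+$\\
$X$ starts $Y$ & $x^-=y^-$, \ $x^+<y^+$\\
$X$ during $Y$ & $x^->y^-$, \ $x^+<y^+$\\
$X$ finishes $Y$ & $x^->y^-$, \ $x^+=y^+$\\
$X$ equals $Y$ & $x^-=y^-$, \ $x^+=y^+$
\end{tabular}
\medskip
\caption{Seven basic relations. The other six are the converses of the first six.}
\label{tab:allen}
\end{table}

\problemDef{Allen's Interval Algebra}
{A set of $n$ intervals and a set of constraints, each listing the basic relations permitted between two of them.}
{Can the endpoints be given rational values, with $x^-<x^+$ for every interval $X$, so that each constrained pair stands in a permitted relation?}

Adding the conditions $x^-<x^+$ as constraints turns this into a two-point instance with $n$ variables.

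\subsection{Cardinal Direction Point Algebra}

Here a variable $u$ stands for a location $(u_x,u_y)$ in the plane.

\problemDef{Cardinal Direction Point Algebra}
{A set of $n$ variables and a set of constraints, each specifying two variables $u,v$ and a set $R\subseteq\{<,=,>\}^2$.}
{Can all coordinates be chosen in $[n]$ so that, for each constraint, $u_x\odot_1 v_x$ and $u_y\odot_2 v_y$ hold for some $(\odot_1,\odot_2)\in R$?}

\section{A Simple Algorithm for Allen's Interval Algebra}\label{sec:allen}

Fix a two-point instance and an integer $k$ with $2\le k\le n$, and put $w=2n/k$ and $b=\lceil w\rceil\geq 2$. We divide $[kb]$ into $2k$ \emph{cells}: the $k$ singletons $\{ib\}$ and the $k$ \emph{gaps} $\{(i-1)b+1,\dots,ib-1\}$, for $i\in[k]$. A gap contains fewer than $w$ numbers. The singletons are there to absorb large groups of equal points.

\begin{definition}\label{def:sketch}
A \emph{sketch} $\sigma$ assigns a cell to every point, in such a way that each gap is assigned to at most $w$ points. The points assigned to one gap form a \emph{block}, so there are $k$ blocks, possibly empty. A \emph{placement} of $\sigma$ is a function $f\colon P\to[kb]$ with $f(p)\in\sigma(p)$ for all $p\in P$.
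\end{definition}

\begin{lemma}\label{lem:sketch}
Every satisfiable instance has a model that is a placement of some sketch.
\end{lemma}

\begin{proof}
Take a model and list the points by nondecreasing value. Each class of equal points occupies a run of consecutive positions in $[2n]\subseteq[kb]$. Give the whole class one of these positions as its new value, choosing a multiple of $b$ if the run contains one. No comparison changes, so we still have a model. Assign to each point the cell containing its new value. If a class receives a value in a gap, then its run contains no multiple of $b$ and hence lies inside that gap. Thus a gap receives at most as many points as it has positions, which is fewer than $w$.
\end{proof}

Given a sketch, we process its blocks in some order $B_1,\dots,B_k$. For $0\le t\le k$ let
\[
D_t=B_1\cup\dots\cup B_t \qquad\text{and}\qquad U_t=B_{t+1}\cup\dots\cup B_k
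\]
be the points that are done and still undone after step $t$. Points assigned to singletons have only one possible value and belong to neither set. The \emph{boundary} $\partial_t$ consists of the points of $D_t$ whose partner is in $U_t$. The algorithm will remember only the values on the boundary, so we want it to be small.

\begin{lemma}\label{lem:order}
The blocks can be ordered in polynomial time so that $|\partial_t|\le n/2+n/k$ for all $t$.
\end{lemma}

\begin{proof}
Having chosen $B_1,\dots,B_t$, let $B_{t+1}$ be a remaining block that contains the most partners of points in $\partial_t$. We claim that
\[
|\partial_t|\le w\,\frac{t(k-t)}{k-1}.
\]
For $t=0$ and $t=k$ the boundary is empty. Suppose that the claim holds for $t$ and that $r=k-t\ge2$ blocks remain. Then $B_{t+1}$ contains $s\ge|\partial_t|/r$ partners of points in $\partial_t$. In step $t+1$, therefore, $s$ points leave the boundary and at most $w-s$ enter it. As $k-1=t+r-1$, we get
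\[
|\partial_{t+1}|\le\Big(1-\frac2r\Big)|\partial_t|+w
\le w\,\frac{t(r-2)+k-1}{k-1}
= w\,\frac{(t+1)(r-1)}{k-1},
\]
which proves the claim. Since $t(k-t)\le k^2/4$, it follows that $|\partial_t|\le\frac{nk}{2(k-1)}\le n/2+n/k$.
\end{proof}

Call a constraint \emph{due} at step $t$ if at least one of its variables has no point in $U_t$. Such a constraint can already be checked, even if its other variable is not yet placed.

\begin{lemma}\label{lem:due}
If two placements of a sketch agree on $D_t$, then every constraint due at step $t$ has the same truth value under both.
\end{lemma}

\begin{proof}
Each comparison in such a constraint is between a point $p\notin U_t$ and some point $q$. If $p$ and $q$ have different cells, or the same singleton cell, then the sketch determines the outcome. Otherwise they lie in the same block. This block is contained in $D_t$ because $p\notin U_t$, so the placements agree on $p$ and $q$.
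\end{proof}

Algorithm~\ref{alg:main} tries every sketch. At step $t$ it tries all values for the block $B_t$, checks the constraints that are due, and stores one surviving placement for each assignment to the boundary.

\begin{algorithm}
\caption{Deciding a two-point instance.}
\label{alg:main}
\begin{algorithmic}[1]
\For{every sketch $\sigma$}
  \State order its blocks $B_1,\dots,B_k$ as in Lemma~\ref{lem:order}
  \State $T_0\gets\{\text{an arbitrary placement of }\sigma\}$ and $T_1,\dots,T_k\gets\emptyset$
  \For{$t=1,\dots,k$}
    \For{every $g\in T_{t-1}$ and every placement $h$ of $\sigma$ that agrees with $g$ outside $B_t$}
      \If{$h$ satisfies all constraints due at step $t$}
        \State add $h$ to $T_t$, unless some member of $T_t$ agrees with $h$ on $\partial_t$
      \EndIf
    \EndFor
  \EndFor
  \If{$T_k\neq\emptyset$} \Return $\mathit{True}$
  \EndIf
\EndFor
\State \Return $\mathit{False}$
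\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} accepts exactly the satisfiable instances.
\end{lemma}

\begin{proof}
Soundness is immediate: all constraints are due at step $k$, so every member of $T_k$ is a model.

For completeness, fix the sketch $\sigma$ given by Lemma~\ref{lem:sketch}. Below, all models are placements of $\sigma$. We show by induction that \emph{some member of $T_t$ agrees with a model on $D_t$}. For $t=k$ this gives $T_k\ne\emptyset$, and for $t=0$ it holds because $D_0=\emptyset$.

Suppose that $g\in T_{t-1}$ agrees with a model $f$ on $D_{t-1}$. The algorithm tries the placement $h$ that equals $f$ on $B_t$ and $g$ elsewhere. It agrees with $f$ on $D_t$, so by Lemma~\ref{lem:due} it satisfies the constraints due at step $t$. Hence $T_t$ contains a placement $h'$, possibly $h$ itself, that satisfies these constraints and agrees with $f$ on $\partial_t$.

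Let $f'$ equal $h'$ on $D_t$ and $f$ elsewhere. It remains to show that $f'$ is a model. The constraints due at step $t$ hold under $f'$ by Lemma~\ref{lem:due}, since they hold under $h'$. In any other constraint each variable has a point in $U_t$, so each point involved lies either outside $D_t$ or in $\partial_t$. On all these points $f'$ equals $f$, and so this constraint holds as well.
\end{proof}

It remains to count.

\begin{theorem}\label{thm:allen}
There is a constant $c$ such that two-point instances, and hence {\allen}, can be decided in $\Ordo^*((cn\log^3 n)^{n/2})$ time and space. In particular, {\allen} can be solved in $\Ordo^*((\frac{c'n}{\ln n})^n)$ time and space for every constant $c'>0$.
\end{theorem}

\begin{proof}
Algorithm~\ref{alg:main} is correct by Lemma~\ref{lem:correct}. We list the sketches by going through the $(2k)^{2n}$ maps from points to cells. The members of a table $T_t$ differ pairwise on $\partial_t$, and each point has at most $w$ possible values, so $|T_t|\le w^{n/2+n/k}$ by Lemma~\ref{lem:order}. Each member gives rise to at most $w^{w}=w^{2n/k}$ placements $h$ in the next step. Each $h$ is handled in polynomial time if we store $T_t$ in a trie indexed by the values on $\partial_t$. Time and space are thus bounded by
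\begin{equation}\label{eq:time}
\Ordo^*\big((2k)^{2n}\,w^{\,n/2+3n/k}\big).
\end{equation}
We may assume $n\ge3$ and take $k=\lceil\log n\rceil$. Then $w^{3n/k}\le n^{3n/\log n}=8^n$, while $(2k)^{2n}w^{n/2}=(32nk^3)^{n/2}$. This gives the first bound. The second follows because $(n\log^3n)^{1/2}=o(n/\ln n)$.
\end{proof}

This contains the main theorem of~\cite{el23}. The algorithm is again dynamic programming over a partition into sublinearly many parts, but the partition now stays fixed while the tables are built. Even a constant number of parts suffices for the bound of~\cite{el23}: with $k=30$, expression~\eqref{eq:time} is $\Ordo^*(2^{\Ordo(n)}n^{3n/5})$. On a satisfiable instance the algorithm also produces a model, namely the member of $T_k$.

\section{Cardinal Direction Calculus}\label{sec:cdc}

The second result of~\cite{el23} requires no further work.

\begin{theorem}\label{thm:cdc}
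There is a constant $c$ such that {\cdc} can be solved in $\Ordo^*((cn\log^3 n)^{n/2})$ time and space. In particular, it can be solved in $\Ordo^*((\frac{c'n}{\log n})^{2n/3})$ time for every constant $c'>0$.
\end{theorem}

\begin{proof}
Regard the coordinates $u_x$ and $u_y$ as the two points of the variable $u$. The constraints then have the form required by Definition~\ref{def:twopoint}. Allowing rational values does not affect satisfiability, since the values on each axis can be replaced by their ranks, which lie in $[n]$. Now apply Theorem~\ref{thm:allen} and note that $(n\log^3n)^{1/2}=o((n/\log n)^{2/3})$.
\end{proof}

\section{Discussion and Conclusion}\label{sec:conc}

We have seen that one elementary algorithm proves both bounds of~\cite{el23} and reduces them to $n^{(1/2+o(1))n}$. The gain is asymptotic: enumerating sketches is costly, and we make no claim about practical instances.

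Eriksson and Lagerkvist~\cite{el23} ask whether {\cdc} can be solved in $\Ordo^*((cn)^{n/2})$ time. Theorem~\ref{thm:cdc} reaches the exponent $n/2$, but leaves an extra factor $\log^3 n$ in the base. A better order of the blocks cannot lower the exponent. If the intervals are spread evenly over all pairs of blocks, then every order has a boundary of about $n/2$ points halfway through.

The main question that we leave open is whether {\allen} can be solved in $2^{\Ordo(n)}$ time. Tan~\cite{tan} has recently obtained subexponential algorithms for several ordering problems, building on the announced refutation of the exponential-time hypothesis. That framework allows quadratically many precedence constraints but only a near-linear number of other constraints, whereas an instance of {\allen} may contain quadratically many disjunctions. It would be interesting to know whether this restriction can be lifted.

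\begin{thebibliography}{99}

\bibitem{allen}
J.~F. Allen.
Maintaining knowledge about temporal intervals.
\emph{Communications of the ACM}, 26(11):832--843, 1983.

\bibitem{bkm}
B.~A. Berendsohn, L.~Kozma, and D.~Marx.
Finding and counting permutations via CSPs.
\emph{Algorithmica}, 83, 2021.

\bibitem{cks}
M.~Cygan, {\L}.~Kowalik, and A.~Soca{\l}a.
Improving TSP tours using dynamic programming over tree decompositions.
\emph{ACM Transactions on Algorithms}, 15(4), 2019. arXiv:1703.05559.

\bibitem{cp}
M.~Cygan and M.~Pilipczuk.
Faster exact bandwidth.
In \emph{Proc. WG}, 2008.

\bibitem{dylla}
F.~Dylla et al.
A survey of qualitative spatial and temporal calculi: algebraic and computational properties.
\emph{ACM Computing Surveys}, 50(1), 2017.

\bibitem{el21}
L.~Eriksson and V.~Lagerkvist.
Improved algorithms for Allen's interval algebra: a dynamic programming approach.
In \emph{Proc. IJCAI}, pages 1873--1879, 2021.

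\bibitem{el23}
L.~Eriksson and V.~Lagerkvist.
Improved algorithms for Allen's interval algebra by dynamic programming with sublinear partitioning.
In \emph{Proc. IJCAI}, pages 1919--1926, 2023. arXiv:2305.15950.

\bibitem{frank}
A.~U. Frank.
Qualitative spatial reasoning with cardinal directions.
In \emph{Proc. \"OGAI}, pages 157--167, 1991.

\bibitem{jl17}
P.~Jonsson and V.~Lagerkvist.
An initial study of time complexity in infinite-domain constraint satisfaction.
\emph{Artificial Intelligence}, 245:115--133, 2017.

\bibitem{lge26}
V.~Lagerkvist, J.~Groven, and L.~Eriksson.
Towards single exponential time for temporal and spatial reasoning: a study via redundancy and dynamic programming.
In \emph{Proc. AAAI}, 2026. arXiv:2605.21267.

\bibitem{ni}
H.~Nagamochi and T.~Ibaraki.
Computing edge-connectivity in multigraphs and capacitated graphs.
\emph{SIAM Journal on Discrete Mathematics}, 5(1):54--66, 1992.

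\bibitem{tan}
J.~Tan.
Subexponential algorithms for vertex-ordering problems.
Preprint, arXiv:2612.48266.

\end{thebibliography}

\end{document}
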